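\documentclass[twoside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Rmk}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\hatk}{\hat{\mathbf{k}}}
\newcommand{\ra}{\mathit{Ra}}
\newcommand{\rab}{\widetilde{\mathit{Ra}}}
\newcommand{\prN}{\mathit{Pr}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
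\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{A Direct Proof of the Large Prandtl Number Limit\\
in Randomly Forced Convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"oldes, Glatt-Holtz and Richards proved that statistically invariant
states of the stochastic Boussinesq equations converge, as the Prandtl
number $\prN$ grows, to the unique invariant measure of the infinite
Prandtl system, and that this system contracts a weighted Wasserstein
distance. We give a short proof of both facts from two energy estimates,
Girsanov's theorem and Duhamel's formula. It needs no Malliavin calculus,
no irreducibility argument and no Harris type theorem. It also replaces
the unspecified algebraic rate of convergence by the optimal rate
$\prN^{-1/2}$. The contraction estimate is obtained for $t\ge t_0$, with
any $t_0>0$, and we show that it can fail for $t_0=0$.
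\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a fluid heated from below diffuses momentum much faster than heat,
as the earth's mantle does, its inertia is commonly discarded. Since the
resulting flows may be chaotic, it is not clear that this approximation
preserves long time statistics such as the mean heat flux. Wang
\cite{Wang04,Wang08} studied the limit for deterministic convection.
F\"oldes, Glatt-Holtz and Richards \cite{FGR} added a random heat source
and considered
\begin{gather}
 \frac1{\prN}(\partial_t\bu+\bu\cdot\nabla\bu)-\Delta\bu
   =\nabla p+\ra\,\hatk T,\qquad \nabla\cdot\bu=0,\label{eq:vel}\\
 dT+\bu\cdot\nabla T\,dt=\Delta T\,dt+\sigma\,dW,\qquad
 \sigma\,dW:=\sum_{k=1}^N\sigma_k\,dW^k.\label{eq:temp}
\end{gather}
The equations are posed in a three dimensional layer $\DD$ which is
periodic in the horizontal variables and has vertical coordinate
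$z\in[0,1]$, with $\hatk=(0,0,1)$. The velocity vanishes on both plates,
while $T=\rab$ at $z=0$ and $T=0$ at $z=1$. The Rayleigh numbers
$\ra,\rab>0$ are arbitrary. The $W^k$ are independent Brownian motions.
The $\sigma_k\ne0$ are the first $N\le\infty$ elements of an orthogonal
basis of Dirichlet eigenfunctions of $-\Delta$, ordered by eigenvalue,
and $\sum_{k\le N}\|\sigma_k\|_{L^2}^2=1$. In the \emph{infinite Prandtl
system} the terms multiplied by $1/\prN$ are dropped, so that $\bu$
becomes a linear function $MT$ of the temperature.

Our aim is to prove the main theorem of \cite{FGR} by elementary means.

\subsection*{Overview of the Main Results}

The following is an informal version of Theorem~\ref{thm:main} below.

\begin{Thm}
Suppose that $N\ge N_0(\ra,\rab)$. Then the infinite Prandtl system has a
unique invariant measure $\mu_\infty$, and it is exponentially mixing. If
$\{\mu_{\prN}\}_{\prN\ge1}$ are statistically invariant states of
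\eqref{eq:vel}--\eqref{eq:temp} with the uniform bound \eqref{eq:hyp},
then for every sufficiently regular observable $\phi$
\[
 \Big|\int\phi(\bu,T)\,d\mu_{\prN}-\int\phi(MT,T)\,d\mu_\infty\Big|
 \le C(\phi)\,\prN^{-1/2}.
\]
\end{Thm}

In \cite{FGR} the exponent is some $q(\ra,\rab)>0$. Our precise statement
differs from the one printed there in two further respects. The
contraction estimate is asserted only for times bounded away from zero,
since it is false otherwise. Also, a bound on the mean enstrophy, which
is a standing assumption in the proofs of \cite{FGR}, is written into
\eqref{eq:hyp}. Remark~\ref{rmk:compare} gives the details.

\subsection*{Methods of Analysis}

We keep the outer strategy of \cite{FGR}, which goes back to Hairer and
Mattingly \cite{HM08}; see also \cite{FFGR,GM}. A contraction estimate
for the limit system reduces the problem to a comparison of solutions at
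one fixed time. The simplification lies in the proofs of these two
ingredients.

In \cite{FGR} the contraction comes from an abstract theorem of
\cite{HM08}. Its hypotheses are checked with moment bounds imported from
\cite{FGRW}, a gradient estimate based on Malliavin calculus, and a
separate proof of irreducibility. The shortest later route known to us,
and the work closest to ours, is that of Butkovsky, Kulik and Scheutzow
\cite{BKS}. Following \cite{FP,Hairer02}, one steers a solution towards
another by a feedback on the low modes, and it is observed in \cite{BKS}
that the Girsanov cost of this feedback can replace both the gradient
estimate and irreducibility. Lemma~\ref{lem:coupling} is an instance of
that idea; compare also the asymptotic log-Harnack inequalities of
\cite{Xu,BWY}. The argument in \cite{BKS} is then completed by the weak
Harris theorem of \cite{HMS}, and works with a truncated distance rather
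than the weighted metric of \cite{FGR}. Recent spectral gap results for
more degenerate noise \cite{LL,LLL} also follow the weak Harris scheme.

We avoid this scheme by cutting off an observable outside a ball of
radius $R$, and letting it evolve for a time proportional to $R^2$. The
coupling lemma handles the inner part and Gaussian tails make the outer
part negligible. What remains is a pair of inequalities between two
seminorms, which are added with suitable weights in the spirit of
\cite{HM08}. All the moment bounds that this requires follow from a
single differential inequality, for the square root of a truncated
thermal energy. The truncation is the classical maximum principle device
of \cite{FMT}, of which \cite{FGRW} gives a stochastic counterpart. The
square root makes the quadratic variation of the noise term bounded.

For the finite time comparison, \cite{FGR} estimates the differences of
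the two velocities and of the two temperatures together. This leads to a
random Gronwall inequality, and the stopping times used to close it
degrade the rate. We look instead at $\bu-MT$, where $\bu$ and $T$ belong
to the \emph{same} solution. This field solves a Stokes equation with
relaxation time $1/\prN$, so Duhamel's formula bounds it without any
reference to the limit system. The temperature then solves the limit
equation with a small force, and the stability estimate already used for
the contraction finishes the proof.

\subsection*{Manuscript Organization}

Section~\ref{sec:setting} fixes the setting and states the results.
Section~\ref{sec:reduction} deduces the convergence of invariant states
from the contraction, proved in Section~\ref{sec:contraction}, and the
finite time bounds, proved in Section~\ref{sec:finite}. The moment bounds
are derived in Appendix~\ref{sec:moments}. The remaining parts are not
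needed for the main theorem: Section~\ref{sec:nusselt} treats the Nusselt
number and the optimality of the rate, and Appendix~\ref{sec:small}
contains the counterexample at small times.

\section{Mathematical Setting and Main Results}\label{sec:setting}

Constants denoted by $K$ depend only on $\ra$, $\rab$ and $\DD$. Those
denoted by $C$ may also depend on the noise and on $\eta_1,C_0$ in
\eqref{eq:hyp}. Any further dependence is indicated. We write $\|\cdot\|$
and $\langle\cdot,\cdot\rangle$ for the norm and inner product of
$L^2(\DD)$.

\subsection{Functional Setting}

Set $\eps=1/\prN$. Throughout, $T$ and $\theta$, with any superscripts,
are related by $T=\theta+\rab(1-z)$. After a change of pressure the
system reads
\begin{gather}
 \eps(\partial_t\bu+\bu\cdot\nabla\bu)-\Delta\bu
   =\nabla p+\ra\,\hatk\theta,\qquad\nabla\cdot\bu=0,\label{eq:u}\\
 d\theta+\bu\cdot\nabla T\,dt=\Delta\theta\,dt+\sigma\,dW,\label{eq:theta}
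\end{gather}
with $\bu$ and $\theta$ vanishing on the plates. Let $H=L^2(\DD)$, and
let $V$ consist of the horizontally periodic $H^1$ functions that vanish
on the plates. Let $V_1$ be the space of divergence free fields in $V^3$
and $H_1$ its closure in $L^2$. We denote the Leray projector by
$\mathcal P$ and the Stokes operator by $A$. The Poincar\'e inequality
reads $\|\nabla f\|\ge\pi\|f\|$ on $V$.

The constitutive law $M:V'\to V_1$ is defined by
\begin{equation}\label{eq:Mdef}
 \langle\nabla M\theta,\nabla\bv\rangle=\ra\,\langle\theta,v_3\rangle
 \quad\text{for all }\bv\in V_1,
\end{equation}
and $L\theta=(M\theta,\theta)$ is the associated lift. Stokes regularity
\cite{Temam} gives $\|A^{-1}\mathcal P\bff\|_{H^2}\le K\|\bff\|$, and hence
\begin{equation}\label{eq:M}
 \|M\theta\|_{L^\infty}+\|M\theta\|_{H^2}\le K\|\theta\|.
\end{equation}
The infinite Prandtl system is
\begin{equation}\label{eq:limit}
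 d\theta+M\theta\cdot\nabla T\,dt=\Delta\theta\,dt+\sigma\,dW.
\end{equation}
We take its well-posedness from the standard theory of equations with
locally monotone coefficients \cite[Section~5.1]{LR}. On any stochastic
basis, and for any $\FF_0$-measurable datum in $L^4(\Omega;H)$, it has a
pathwise unique adapted solution with paths in
$C([0,\infty);H)\cap L^2_{loc}([0,\infty);V)$. Solutions are unique in
law and define a Markov semigroup $P_t$ on $H$. Existence and uniqueness
persist when a term $Q(X-\theta)\,dt$ is added, where $Q$ is a bounded
operator on $H$ and $X$ is a given solution.

A probability measure $\mu_\eps$ on $H_1\times H$ is a
\emph{statistically invariant state} if, on some stochastic basis,
\eqref{eq:u}--\eqref{eq:theta} has an adapted, weakly continuous weak
solution with paths in
$L^\infty_{loc}([0,\infty);H_1\times H)\cap L^2_{loc}([0,\infty);V_1\times V)$
whose law at every time is $\mu_\eps$. We write $\nu_\eps$ for its
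$\theta$-marginal. We consider families of such states for which, with
some $\eta_1>0$,
\begin{equation}\label{eq:hyp}
 \sup_{0<\eps\le1}\int\Big(\|\nabla\bu\|^2
   +\exp\big(\eta_1(\|\bu\|^2+\|\theta\|_{L^3}^2)\big)\Big)d\mu_\eps
 =C_0<\infty.
\end{equation}

\subsection{Weighted Metrics and Observables}

For $\eta>0$ and $x,y\in H$ let
\[
 \rho_\eta(x,y)=\inf_\Gamma\int_0^1e^{\eta\|\Gamma(s)\|^2}\|\Gamma'(s)\|\,ds,
\]
where $\Gamma$ runs over the $C^1$ paths from $x$ to $y$. The straight
path gives the upper bound in
\begin{equation}\label{eq:rho}
 \|x-y\|\le\rho_\eta(x,y)
 \le\max\big\{e^{\eta\|x\|^2},e^{\eta\|y\|^2}\big\}\|x-y\|.
\end{equation}
Let $B_r$ be the closed ball of radius $r$ about $0$ in $H$. We write
$\Lip$ for Lipschitz constants with respect to $\|\cdot\|$, and
$\osc=\sup-\inf$. The Lipschitz constant of $\phi:H\to\mathbb R$ with
respect to $\rho_\eta$ is
\begin{equation}\label{eq:seminorm}
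 |\phi|_\eta=\sup_{r>0}\,e^{-\eta r^2}\Lip(\phi|_{B_r}).
\end{equation}
One inequality follows from \eqref{eq:rho}, and the other by taking
Riemann sums along a path.

Let $\Pr_1(H,\rho_\eta)$ be the set of probability measures that
integrate $\rho_\eta(0,\cdot)$. It is complete for the Wasserstein
distance
\begin{equation}\label{eq:dual}
 \rho_\eta(\mu,\tilde\mu)
 :=\inf_{X\sim\mu,\;Y\sim\tilde\mu}\E\rho_\eta(X,Y)
 =\sup_{|\phi|_\eta\le1}\int\phi\,d(\mu-\tilde\mu);
\end{equation}
see \cite[Chapters 5 and 6]{Villani}. On $V_1\times H$ we use the metric
\[
 \tilde\rho_\eta\big((\bu,\theta),(\tilde\bu,\tilde\theta)\big)
 =\|\bu-\tilde\bu\|_{H^1}+\rho_\eta(\theta,\tilde\theta),
\]
and we give its Wasserstein distance the same name. Every $C^1$
observable for which
$\|\nabla_{\bu}\phi\|+e^{-\eta\|\theta\|^2}\|\nabla_\theta\phi\|$ is
bounded is $\tilde\rho_\eta$-Lipschitz, with constant at most this bound.
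This covers the observables considered in \cite{FGR}.

\subsection{Statement of the Main Results}

The constants $N_0$ and $\eta_0>0$ below depend only on $\ra$, $\rab$ and
$\DD$, and are defined in \eqref{eq:choice}. We first state the finite
time result, which holds for every $N$.

\begin{Thm}\label{thm:finite}
Assume \eqref{eq:hyp}. Then for $0<\eps\le1$ we have
$\nu_\eps\in\Pr_1(H,\rho_{\eta_0})$ and
\begin{gather}
 \Big(\int\|\nabla(\bu-M\theta)\|^{9/8}d\mu_\eps\Big)^{8/9}
   \le C\sqrt\eps,\label{eq:defect}\\
 \rho_{\eta_0}(\nu_\eps,\nu_\eps P_1)\le C\sqrt\eps.\label{eq:onestep}
\end{gather}
\end{Thm}

\begin{Thm}\label{thm:main}
Let $N\ge N_0$ and $0<\eta\le\eta_0$.
\begin{itemize}
\item[(i)] There is $\gamma>0$, independent of $\eta$, such that for
every $t_0>0$ and all $\mu,\tilde\mu\in\Pr_1(H,\rho_\eta)$
\begin{equation}\label{eq:gap}
 \rho_\eta(\mu P_t,\tilde\mu P_t)
 \le C(\eta,t_0)\,e^{-\gamma t}\rho_\eta(\mu,\tilde\mu),\qquad t\ge t_0.
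\end{equation}
The semigroup $P_t$ has exactly one invariant probability measure
$\mu_0$. It is ergodic and belongs to $\Pr_1(H,\rho_\eta)$.
\item[(ii)] If the statistically invariant states $\mu_\eps$ satisfy
\eqref{eq:hyp}, then for $0<\eps\le1$
\begin{equation}\label{eq:conv}
 \tilde\rho_\eta(\mu_\eps,L\mu_0)\le C\sqrt\eps,
\end{equation}
where $L\mu_0$ is the push-forward of $\mu_0$. In particular
$|\int\phi\,d\mu_\eps-\int\phi\circ L\,d\mu_0|\le C\sqrt\eps$ for every
$\phi$ which is $1$-Lipschitz for $\tilde\rho_\eta$.
\end{itemize}
\end{Thm}

\begin{Rmk}\label{rmk:compare}
We compare this statement with \cite[Theorem 2.2]{FGR}.
\begin{itemize}
\item[(a)] There \eqref{eq:gap} is stated with one constant for all
$t\ge0$. This is false when $\ra\,\rab$ is large, as
Appendix~\ref{sec:small} shows. The error does not affect the use made of
\eqref{eq:gap} in \cite{FGR}. Our proof does give \eqref{eq:gap} for all
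$t\ge0$ if $\eta$ is replaced on the right by any larger number.
\item[(b)] The statement in \cite{FGR} displays only the exponential part
of \eqref{eq:hyp}. The bound on $\|\nabla\bu\|^2$ is contained in the
estimate of \cite[Proposition 2.1(i)]{FGR}, which the proof in
\cite[Section 5.2]{FGR} invokes as a standing assumption. It also follows
from the exponential part for any solution that obeys the energy
inequality, since then
$\int\|\nabla\bu\|^2d\mu_\eps\le\ra\int\|\bu\|\|\theta\|\,d\mu_\eps$.
The proof in \cite{FGR} uses the energy balance for $\bu$ as well, while
ours does not. Neither proof covers weak solutions with no control on the
enstrophy.
\item[(c)] As in the proof in \cite{FGR}, the constants $C$ and $\gamma$
depend on the noise, and the prefactor in \eqref{eq:gap} depends on
$\eta$. Here the noise enters only through $\min_{k\le N_0}\|\sigma_k\|$.
No relation between $\eta$ and $\eta_1$ is required.
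\end{itemize}
\end{Rmk}

\section{Reduction to Finite Time Estimates}\label{sec:reduction}

We first show how the second part of Theorem~\ref{thm:main} follows from
the first part and Theorem~\ref{thm:finite}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, (ii)]
The metrics increase with $\eta$, so we may take $\eta=\eta_0$. By
\eqref{eq:gap} we have $\nu_\eps P_n\to\mu_0$. The triangle inequality,
\eqref{eq:gap} with $t_0=1$, and \eqref{eq:onestep} give
\begin{equation}\label{eq:marginal}
 \rho_\eta(\nu_\eps,\mu_0)
 \le\sum_{n\ge0}\rho_\eta\big(\nu_\eps P_n,(\nu_\eps P_1)P_n\big)
 \le C\rho_\eta(\nu_\eps,\nu_\eps P_1)\le C\sqrt\eps.
\end{equation}
By \eqref{eq:M} and \eqref{eq:rho}, $L$ is Lipschitz from $\rho_\eta$ to
$\tilde\rho_\eta$. Coupling $(\bu,\theta)$ with $L\theta$, we find
\[
 \tilde\rho_\eta(\mu_\eps,L\mu_0)
 \le\tilde\rho_\eta(\mu_\eps,L\nu_\eps)+\tilde\rho_\eta(L\nu_\eps,L\mu_0)
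 \le\int\|\bu-M\theta\|_{H^1}\,d\mu_\eps+K\rho_\eta(\nu_\eps,\mu_0).
\]
Now \eqref{eq:defect} and \eqref{eq:marginal} yield \eqref{eq:conv}.
\end{proof}

\section{Wasserstein Contraction for the Infinite Prandtl System}
\label{sec:contraction}

\subsection{Two Energy Estimates}

The first estimate holds for an arbitrary velocity field, so it applies
to both systems. It is proved in Appendix~\ref{sec:moments}.

\begin{Lem}\label{lem:moments}
Let $(\bu,\theta)$ be adapted and satisfy \eqref{eq:theta}, where almost
surely $\bu\in L^2_{loc}([0,\infty);V_1)$ and
$\theta\in L^2_{loc}([0,\infty);V)$ is weakly continuous in $H$. There is
a process $S$ with paths in $L^2_{loc}([0,\infty);V)$ such that
$|T-S|\le\rab+1$ and, for $t\ge0$, $0\le a\le1/8$ and $p>0$,
\begin{align}
 \E\big[e^{a\|\theta(t)\|^2}\,\big|\,\FF_0\big]
   &\le K\exp\big(ae^{-t}(\|\theta(0)\|+K)^2\big),\label{eq:gauss}\\
 \E\big[e^{p\int_0^t\|\nabla S\|\,ds}\,\big|\,\FF_0\big]
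   &\le\exp\big(p(1+\|\theta(0)\|+Kt)+p^2t/2\big).\label{eq:gradS}
\end{align}
Moreover, if $\nu$ is invariant for $P_t$, or is the $\theta$-marginal of
a statistically invariant state, then
\begin{equation}\label{eq:stat}
 \int e^{\|\theta\|^2/8}\,d\nu\le K.
\end{equation}
\end{Lem}

The second estimate controls every difference of solutions that we will
meet. Let $Q_\lambda$ be the spectral projection of $-\Delta$ onto the
eigenvalues not exceeding $2\lambda$.

\begin{Lem}\label{lem:stab}
Let $\theta$ solve \eqref{eq:limit} and let $\lambda\ge0$. Suppose that
$\xi\in C([0,t];H)\cap L^2(0,t;V)$ satisfies
\begin{equation}\label{eq:xi}
 \partial_t\xi-\Delta\xi+\lambda Q_\lambda\xi
 +\nabla\cdot(T\,M\xi+\xi\bv+\bff)=0,
\end{equation}
where $\bv$ is $H_1$-valued and bounded on $[0,t]\times\DD$, and
$\bff\in L^2(0,t;L^2)$. Then
\begin{equation}\label{eq:stab}
 \|\xi(t)\|\le\EE_t\big(e^{-\lambda t}\|\xi(0)\|
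   +\sqrt2\,\|\bff\|_{L^2(0,t;L^2)}\big).
\end{equation}
The factor $\EE_t$ depends only on $\theta$, and for each $p\ge1$ there
is a constant $\Lambda_p=K(p)>0$ with
\begin{equation}\label{eq:E}
 \E[\EE_t^p\,|\,\FF_0]^{1/p}\le\exp\big(\Lambda_p(1+\|\theta(0)\|+t)\big).
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{eq:M} we have $\partial_t\xi\in L^2(0,t;V')$, so we may test
\eqref{eq:xi} with $\xi$. The term containing $\bv$ vanishes. We write
$T=S+(T-S)$, integrate the first part by parts, and use \eqref{eq:M}:
\begin{align*}
 \frac12\frac d{dt}\|\xi\|^2+\|\nabla\xi\|^2+\lambda\|Q_\lambda\xi\|^2
 &=-\langle\xi M\xi,\nabla S\rangle+\langle(T-S)M\xi+\bff,\nabla\xi\rangle\\
 &\le K(1+\|\nabla S\|)\|\xi\|^2+\|\bff\|^2+\tfrac12\|\nabla\xi\|^2.
\end{align*}
Since
$\frac12\|\nabla\xi\|^2+\lambda\|Q_\lambda\xi\|^2\ge\lambda\|\xi\|^2$,
Gronwall's lemma gives \eqref{eq:stab} with
$\EE_t=\exp(K\int_0^t(1+\|\nabla S\|)\,ds)$. The bound \eqref{eq:E}
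follows from \eqref{eq:gradS}.
\end{proof}

Equation \eqref{eq:xi} arises through the identity
\begin{equation}\label{eq:diff}
 T\,M\theta-\tilde T\,M\tilde\theta
 =T\,M(\theta-\tilde\theta)+(\theta-\tilde\theta)M\tilde\theta.
\end{equation}
We can now fix the constants of Theorem~\ref{thm:main}:
\begin{equation}\label{eq:choice}
 \Lambda=\Lambda_2,\qquad N_0=\operatorname{rank}Q_{\Lambda+1},\qquad
 \eta_0=\frac1{64(\Lambda+2)}\le\frac1{128}.
\end{equation}

\subsection{Estimates on the Markov Semigroup}

We apply Lemma~\ref{lem:stab} twice, first without feedback and then with
it.

\begin{Lem}\label{lem:weight}
If $0<\eta'\le1/16$ and $\eta-\eta'e^{-t}\ge d>0$, then
$|P_t\phi|_\eta\le K(d)\,e^{\Lambda t}|\phi|_{\eta'}$.
\end{Lem}

\begin{proof}
Let $X,Y$ solve \eqref{eq:limit} with the same noise and with data
$x,y\in B_r$. By \eqref{eq:diff} and \eqref{eq:stab},
$\|X_t-Y_t\|\le\EE_t\|x-y\|$. We use \eqref{eq:rho}, and then the
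Cauchy--Schwarz inequality with \eqref{eq:gauss} and \eqref{eq:E}:
\begin{align*}
 |P_t\phi(x)-P_t\phi(y)|
 &\le|\phi|_{\eta'}\|x-y\|\,
   \E\big[(e^{\eta'\|X_t\|^2}+e^{\eta'\|Y_t\|^2})\EE_t\big]\\
 &\le K|\phi|_{\eta'}\|x-y\|
   \exp\big(\eta'e^{-t}(r+K)^2+\Lambda(1+r+t)\big).
\end{align*}
After multiplication by $e^{-\eta r^2}$ the exponent is at most
$-dr^2+K(1+r)+\Lambda t$. The claim follows from \eqref{eq:seminorm}.
\end{proof}

\begin{Lem}\label{lem:coupling}
Let $N\ge N_0$ and set $D(x,y)=e^{\Lambda(1+\|x\|)}\|x-y\|$. There is
$b>0$, depending only on $\Lambda$ and $\min_{k\le N_0}\|\sigma_k\|$,
such that for every bounded Lipschitz $\phi$, all $x,y\in H$ and all
$t\ge0$,
\begin{equation}\label{eq:coupling}
 |P_t\phi(x)-P_t\phi(y)|
 \le\osc(\phi)\sqrt{1-e^{-bD(x,y)^2}}+\Lip(\phi)\,e^{-t}D(x,y).
\end{equation}
\end{Lem}

\begin{proof}
Put $\lambda=\Lambda+1$ and $D=D(x,y)$. Let $X$ solve \eqref{eq:limit}
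from $x$. Let $Y$ solve it from $y$, with $\lambda Q_\lambda(X-Y)\,dt$
added to the right side. Then $\xi=X-Y$ satisfies \eqref{eq:xi} with
$\theta=X$, $\bv=MY$ and $\bff=0$. Hence
$\E\|\xi(s)\|^2\le e^{-2s}D^2$ for all $s$, and in particular
\[
 |P_t\phi(x)-\E\phi(Y_t)|\le\Lip(\phi)\,e^{-t}D.
\]

It remains to compare $\E\phi(Y_t)$ with $P_t\phi(y)$. The range of
$Q_\lambda$ is spanned by $\sigma_1,\dots,\sigma_{N_0}$. Thus
$\lambda Q_\lambda\xi=\sum_{k\le N_0}h_k\sigma_k$ for a continuous
adapted process $h$ with
$|h|\le\lambda\|\xi\|/\min_{k\le N_0}\|\sigma_k\|$, and so
\[
 \frac12\,\E\int_0^\infty|h|^2ds\le bD^2.
\]
Let $\tau_n=t\wedge\inf\{s:\int_0^s|h|^2\ge n\}$. By Girsanov's theorem,
$W+\int_0^{\cdot\wedge\tau_n}h\,ds$ is a Brownian motion under an
equivalent probability $\QQ_n$, and
$\E\log(d\Prb/d\QQ_n)=\frac12\E\int_0^{\tau_n}|h|^2ds\le bD^2$. Let $Y^n$
solve \eqref{eq:limit} from $y$ with this Brownian motion, so that
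$\E_{\QQ_n}\phi(Y^n_t)=P_t\phi(y)$. The Bretagnolle--Huber inequality
\cite{BH} states that
\[
 \sup_{F}|\Prb(F)-\QQ_n(F)|^2\le1-\exp\big(-\E\log(d\Prb/d\QQ_n)\big),
\]
the supremum being over all events. Therefore
$|\E\phi(Y^n_t)-P_t\phi(y)|\le\osc(\phi)(1-e^{-bD^2})^{1/2}$. By pathwise
uniqueness $Y^n_t=Y_t$ on $\{\tau_n=t\}$, and the probability of this
event tends to one. Letting $n\to\infty$ completes the proof.
\end{proof}

\subsection{Proof of the Contraction}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (i)]
We first take $\eta=\eta_0$. For a large radius $R$ set
\[
 s=2\eta R^2,\qquad t=2s,\qquad
 \omega(\phi)=\osc(\phi|_{B_R})\le2Re^{\eta R^2}|\phi|_\eta.
\]
Until $R$ is fixed, all constants are independent of $R$ and $\phi$, and
$o(1)$ denotes a quantity independent of $\phi$ that vanishes as
$R\to\infty$.

Let $|\phi|_\eta<\infty$, and let $\pi_R$ be the nearest point projection
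onto $B_R$, which is $1$-Lipschitz. Write $\phi=\phi_1+\phi_2$ with
$\phi_1=\phi\circ\pi_R$. Since $\phi_2$ vanishes on $B_R$,
\eqref{eq:seminorm} gives
\begin{equation}\label{eq:split}
 \osc(\phi_1)=\omega(\phi),\qquad
 \Lip(\phi_1)\le e^{\eta R^2}|\phi|_\eta,\qquad
 |\phi_2|_{1/16}\le2e^{(\eta-1/16)R^2}|\phi|_\eta.
\end{equation}

\emph{The outer part.} For large $R$, Lemma~\ref{lem:weight} applies with
$\eta'=1/16$ and $d=\eta/2$. As $\Lambda t=4\Lambda\eta R^2$ and
$1/16=(4\Lambda+8)\eta$, it gives
$|P_t\phi_2|_\eta\le Ke^{-7\eta R^2}|\phi|_\eta$. Consequently
\begin{equation}\label{eq:outer}
 |P_t\phi_2|_\eta+\omega(P_t\phi_2)\le o(1)|\phi|_\eta.
\end{equation}

\emph{The inner part.} For $x,y\in B_r$ we have
$D(x,y)\le Ke^{\eta r^2}\|x-y\|$. Since $1-e^{-bD^2}\le bD^2$,
\eqref{eq:coupling} and \eqref{eq:split} give a constant $C_1>0$ with
\begin{equation}\label{eq:inner1}
 |P_t\phi_1|_\eta\le C_1\omega(\phi)+Ke^{\eta R^2-t}|\phi|_\eta
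 =C_1\omega(\phi)+o(1)|\phi|_\eta.
\end{equation}
To estimate the oscillation, let $X,Y$ solve \eqref{eq:limit} from
$x,y\in B_R$. For large $R$ we have $e^{-s}(R+K)^2\le1$, so
\eqref{eq:gauss} yields $\E D(X_s,Y_s)^2\le K$. We apply
\eqref{eq:coupling} at the points $X_s,Y_s$, and then Jensen's inequality
to the increasing concave function $u\mapsto(1-e^{-bu})^{1/2}$:
\[
 |P_t\phi_1(x)-P_t\phi_1(y)|\le\E|P_s\phi_1(X_s)-P_s\phi_1(Y_s)|
 \le\sqrt{1-e^{-bK}}\,\omega(\phi)+Ke^{\eta R^2-s}|\phi|_\eta.
\]
Thus, for some $\delta\in(0,1/2)$ independent of $R$,
\begin{equation}\label{eq:inner2}
 \omega(P_t\phi_1)\le(1-2\delta)\,\omega(\phi)+o(1)|\phi|_\eta.
\end{equation}

\emph{Conclusion.} Set $|\phi|_*=\omega(\phi)+(\delta/C_1)|\phi|_\eta$.
Adding \eqref{eq:outer}--\eqref{eq:inner2} with these weights, we obtain
\[
 |P_t\phi|_*\le(1-\delta)\,\omega(\phi)+o(1)|\phi|_\eta\le(1-\delta)|\phi|_*
\]
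once $R$ is large. Fix such an $R$ and call the corresponding time $t_*$.
The seminorms $|\cdot|_*$ and $|\cdot|_{\eta_0}$ are equivalent, so
$|P_{nt_*}\phi|_{\eta_0}\le Ce^{-\gamma nt_*}|\phi|_{\eta_0}$, where
$e^{-\gamma t_*}=1-\delta$.

Now let $0<\eta\le\eta_0$ and define $t_1$ by $\eta_0e^{-t_1}=\eta/2$.
Write any $t\ge t_1$ as $\tau+nt_*$ with $t_1\le\tau<t_1+t_*$.
Lemma~\ref{lem:weight}, applied to $P_\tau$ with $\eta'=\eta_0$, gives
\[
 |P_t\phi|_\eta\le C(\eta)|P_{nt_*}\phi|_{\eta_0}
 \le C(\eta)e^{-\gamma t}|\phi|_{\eta_0}\le C(\eta)e^{-\gamma t}|\phi|_\eta.
\]
For $t_0\le t\le t_1$ we use the same lemma with $\eta'=\eta$ and
$d=\eta(1-e^{-t_0})$. The duality \eqref{eq:dual} now gives
\eqref{eq:gap}. For $\tilde\eta>\eta$ the lemma also bounds
$|P_t\phi|_{\tilde\eta}$ by a multiple of $|\phi|_\eta$ on all of
$[0,t_1]$, which gives the variant in Remark~\ref{rmk:compare}(a).

Finally, for $t>0$ the function $P_t\rho_{\eta}(0,\cdot)$ is
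$\rho_{\eta}$-Lipschitz, so $P_t$ preserves $\Pr_1(H,\rho_{\eta})$. For
large $t$ it is a strict contraction of the complete space
$\Pr_1(H,\rho_{\eta_0})$. Its unique fixed point $\mu_0$ is invariant
under the whole semigroup, because every $\mu_0P_s$ is also a fixed
point. By \eqref{eq:stat} every invariant probability measure lies in
this space. Hence $\mu_0$ is the only one, and is therefore ergodic.
\end{proof}

\section{Finite Time Asymptotics}\label{sec:finite}

We now prove Theorem~\ref{thm:finite}. That
$\nu_\eps\in\Pr_1(H,\rho_{\eta_0})$ follows from \eqref{eq:stat}. Let
$(\bu,\theta^\eps)$ be a solution whose law at all times is $\mu_\eps$,
and set
\[
 \bw=\bu-M\theta^\eps.
\]
We say that a random variable is $O_q(a)$ if its norm in $L^q(\Omega)$ is
at most $Ca$. By \eqref{eq:hyp}, all moments of $\|\bu\|$ and
$\|T^\eps\|_{L^3}$ are bounded uniformly in time and in $\eps$.

\subsection{The Velocity}

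\begin{proof}[Proof of \eqref{eq:defect}]
Equation \eqref{eq:u} says that
$\partial_t\bu=-\eps^{-1}A\bw-\mathcal P(\bu\cdot\nabla\bu)$. Applying
$M$ to \eqref{eq:theta} and subtracting, we get
\begin{equation}\label{eq:w}
 d\bw+\eps^{-1}A\bw\,dt=-\mathcal P\bG\,dt-M\sigma\,dW,\qquad
 \bG=\bu\cdot\nabla\bu+M(\Delta\theta^\eps-\bu\cdot\nabla T^\eps).
\end{equation}
To bound $\bG$, take $\bv\in H_1$ and let
$\psi=\ra\,(A^{-1}\bv)_3\in H^2\cap V$. By \eqref{eq:Mdef} and the
embedding $H^1\subset L^6$,
\[
 \langle M(\Delta\theta^\eps-\bu\cdot\nabla T^\eps),\bv\rangle
 =\langle\theta^\eps,\Delta\psi\rangle+\langle T^\eps\bu,\nabla\psi\rangle
 \le K\big(\|\theta^\eps\|+\|T^\eps\|_{L^3}\|\bu\|\big)\|\bv\|.
\]
Ladyzhenskaya's inequality
$\|\bu\|_{L^4}\le K\|\bu\|^{1/4}\|\nabla\bu\|^{3/4}$ gives
$\|\bu\cdot\nabla\bu\|_{L^{4/3}}\le K\|\bu\|^{1/4}\|\nabla\bu\|^{7/4}$.
Since $\frac74\cdot\frac98<2$, H\"older's inequality and \eqref{eq:hyp}
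show that $\|\bG(s)\|_{L^{4/3}}=O_{9/8}(1)$ for every $s$.

Ladyzhenskaya's inequality and the spectral theorem, with $A\ge\pi^2$,
also give $\|A^{1/2}e^{-tA}\bv\|_{L^4}\le Kt^{-7/8}e^{-t}\|\bv\|$. By
duality,
\begin{equation}\label{eq:stokes}
 \|\nabla e^{-tA}\mathcal P\bff\|\le Kt^{-7/8}e^{-t}\|\bff\|_{L^{4/3}}.
\end{equation}
Testing \eqref{eq:w} with the eigenfunctions of $A$ yields Duhamel's
formula
\[
 \bw(1)+\mathbf Z=e^{-A/\eps}\bw(0)
   -\int_0^1e^{-(1-s)A/\eps}\mathcal P\bG(s)\,ds,\qquad
 \mathbf Z:=\int_0^1e^{-(1-s)A/\eps}M\sigma\,dW.
\]
We apply \eqref{eq:stokes} to both terms on the right. As
$\eps^{7/8}e^{-1/\eps}$ and $\int_0^\infty(s/\eps)^{-7/8}e^{-s/\eps}ds$
are both at most $K\eps$, Minkowski's inequality gives
\begin{equation}\label{eq:rem}
 \|\nabla(\bw(1)+\mathbf Z)\|=O_{9/8}(\eps).
\end{equation}
By the It\^o isometry,
\begin{equation}\label{eq:Z}
 \E\|\nabla\mathbf Z\|^2
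 =\frac\eps2\sum_k\big(\|M\sigma_k\|^2-\|e^{-A/\eps}M\sigma_k\|^2\big)
 \le K\eps.
\end{equation}
Hence $\|\nabla\bw(1)\|=O_{9/8}(\sqrt\eps)$, which is \eqref{eq:defect}.
\end{proof}

\subsection{The Temperature}

\begin{proof}[Proof of \eqref{eq:onestep}]
Let $\theta^0$ solve \eqref{eq:limit} with the same noise and with
$\theta^0(0)=\theta^\eps(0)$, so that $\theta^0(1)$ has law
$\nu_\eps P_1$. By \eqref{eq:diff}, $\zeta=\theta^0-\theta^\eps$ solves
\[
 \partial_t\zeta-\Delta\zeta+\nabla\cdot(T^0M\zeta+\zeta M\theta^\eps)
 =\nabla\cdot(T^\eps\bw),\qquad\zeta(0)=0.
\]
The force is small. Indeed, by \eqref{eq:defect} and H\"older's
inequality, at each time
\[
 g:=\|T^\eps\bw\|\le K\|T^\eps\|_{L^3}\|\nabla\bw\|=O_{10/9}(\sqrt\eps).
\]
Since $g$ need not be square integrable in time, we first remove the
force by setting
\[
 \chi(t)=\int_0^te^{(t-s)\Delta}\nabla\cdot(T^\eps\bw)\,ds,
 \qquad\text{so that}\qquad
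 \|\chi(t)\|\le\int_0^t(t-s)^{-1/2}g(s)\,ds.
\]
Minkowski's inequality, and Young's convolution inequality with
$s^{-1/2}\in L^{90/49}(0,1)$, give
\begin{equation}\label{eq:chi}
 \|\chi(1)\|=O_{10/9}(\sqrt\eps),\qquad
 \|\chi\|_{L^{9/4}(0,1;H)}\le K\|g\|_{L^{10/9}(0,1)}=O_{10/9}(\sqrt\eps).
\end{equation}

The remainder $\xi=\zeta-\chi$ solves the heat equation with zero datum
and the source $-\nabla\cdot(T^0M\zeta+\zeta M\theta^\eps)$, which lies
in $L^\infty(0,1;V')$ almost surely. Therefore
$\xi\in C([0,1];H)\cap L^2(0,1;V)$. It satisfies \eqref{eq:xi} with
$\theta=\theta^0$, $\lambda=0$, $\bv=M\theta^\eps$ and
$\bff=T^0M\chi+\chi M\theta^\eps$. Let $U$ be the norm of
$1+\|\theta^0\|+\|\theta^\eps\|$ in $L^{18}(0,1)$. Since
$\frac12=\frac1{18}+\frac49$, \eqref{eq:stab} and \eqref{eq:M} yield
\[
 \|\zeta(1)\|\le\|\chi(1)\|+K\EE_1U\,\|\chi\|_{L^{9/4}(0,1;H)}.
\]
By \eqref{eq:stat}, \eqref{eq:E} and \eqref{eq:gauss} with $a=1/16$,
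every moment of $\EE_1U$ is bounded uniformly in $\eps$. As
$\frac{16}{15}<\frac{10}9$, it follows from \eqref{eq:chi} that
$\|\zeta(1)\|=O_{16/15}(\sqrt\eps)$. Since $16\eta_0\le1/8$,
\eqref{eq:stat} and \eqref{eq:gauss} also give
$e^{\eta_0\|\theta^\eps(1)\|^2}+e^{\eta_0\|\theta^0(1)\|^2}=O_{16}(1)$.
By \eqref{eq:rho} and H\"older's inequality,
\[
 \rho_{\eta_0}(\nu_\eps,\nu_\eps P_1)
 \le\E\rho_{\eta_0}(\theta^\eps(1),\theta^0(1))\le C\sqrt\eps.\qedhere
\]
\end{proof}

\section{The Nusselt Number and Optimality of the Rate}\label{sec:nusselt}

We record two consequences, under the hypotheses of
Theorem~\ref{thm:main}, (ii).

The Nusselt number is an affine function of the mean of
$\langle u_3,T\rangle$. Since $(1-z)\hatk$ is a gradient,
\[
 \langle u_3,T\rangle=\langle u_3,\theta\rangle
 =\langle(\bu-M\theta)_3,\theta\rangle+\langle(M\theta)_3,\theta\rangle.
\]
The first term has mean $O(\sqrt\eps)$ under $\mu_\eps$ by
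\eqref{eq:defect}. The second is $\rho_{\eta_0}$-Lipschitz in $\theta$,
so \eqref{eq:marginal} applies to it. Hence the Nusselt numbers of
$\mu_\eps$ and $L\mu_0$ differ by at most $C\sqrt\eps$.

Next, the exponent in \eqref{eq:conv} cannot be improved if
$M\sigma_k\ne0$ for some $k$, that is, if some forced mode depends on the
horizontal variables. The field $\mathbf Z$ is centered Gaussian, so
$\E\|\nabla\mathbf Z\|^4\le3(\E\|\nabla\mathbf Z\|^2)^2$. H\"older's
inequality and \eqref{eq:Z} then give
$\E\|\nabla\mathbf Z\|\ge c\sqrt\eps$ with $c>0$, and \eqref{eq:rem}
yields $\int\|\nabla(\bu-M\theta)\|\,d\mu_\eps\ge c\sqrt\eps-C\eps$. The
integrand is $\tilde\rho_\eta$-Lipschitz and vanishes $L\mu_0$-almost
everywhere. Thus $\tilde\rho_\eta(\mu_\eps,L\mu_0)$ is at least a
positive multiple of $\sqrt\eps$ for small $\eps$.

\appendix

\section{Appendix: Moment Bounds for the Temperature}\label{sec:moments}

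\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Fix a smooth function $\beta$ on $\mathbb R$ with $\beta=0$ on
$[0,\rab]$, $0\le\beta''\le2$, and $\beta''=2$ outside $[-1,\rab+1]$.
Integrating outwards from $[0,\rab]$ shows that
\[
 \dist(r,[-1,\rab+1])\le\tfrac12|\beta'(r)|\le\sqrt{\beta(r)}
 \le\dist(r,[0,\rab]).
\]
Set $S=\frac12\beta'(T)$ and $F=\int_\DD\beta(T)$. Then $S$ vanishes on
the plates and $|T-S|\le\rab+1$. Since $T-\theta$ takes values in
$[0,\rab]$, we also have
\begin{equation}\label{eq:SF}
 \|S\|\le\sqrt F\le\|\theta\|\le\|S\|+K.
\end{equation}
The transport term does not contribute to the evolution of $F$, because
$\int_\DD\bu\cdot\nabla\beta(T)=0$. It\^o's formula thus reads
\begin{equation}\label{eq:ito}
 dF=\int_\DD\beta''(T)\Big(\frac12\sum_k\sigma_k^2-|\nabla T|^2\Big)\,dt
   +2\langle S,\sigma\,dW\rangle.
\end{equation}

To justify \eqref{eq:ito} for weak solutions, first multiply $\beta''$ by
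a smooth compactly supported cut-off, which makes $\beta'$ bounded. Then
apply It\^o's formula with $\theta$ replaced by $e^{\delta\Delta}\theta$,
which is an It\^o process in $H^2\cap V\subset C(\overline\DD)$. As
$\delta\to0$, this process converges to $\theta$ in $L^2(0,t;V)$, and in
$H$ at each time. Moreover
$e^{\delta\Delta}(\bu\cdot\nabla T)\to\bu\cdot\nabla T$ in
$L^1((0,t)\times\DD)$. Since $\beta'$ and $\beta''$ are bounded and
continuous, every term passes to the limit, the stochastic integral in
probability. This gives \eqref{eq:ito} for the modified $\beta$. The
velocity no longer appears, and dominated convergence removes the
cut-off.

Now $|\nabla S|^2\le\frac12\beta''(T)|\nabla T|^2$, so the drift in
\eqref{eq:ito} is at most $1-2\|\nabla S\|^2$. Let $J=\sqrt{1+F}$. By
concavity of the square root,
\[
 dJ\le\Big(\frac12-\frac{\|\nabla S\|^2}J\Big)dt+dm,\qquad
 m_t:=\int_0^t\frac{\langle S,\sigma\,dW\rangle}J.
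\]
By \eqref{eq:SF} we have $d\langle m\rangle\le dt$. Poincar\'e's
inequality and \eqref{eq:SF} give $\|\nabla S\|\ge2J-K$, and hence
$\|\nabla S\|^2/J\ge2\|\nabla S\|-J\ge\|\nabla S\|+J-K$. We arrive at
\begin{equation}\label{eq:key}
 dJ+(J+\|\nabla S\|)\,dt\le K\,dt+dm,\qquad d\langle m\rangle\le dt.
\end{equation}

All the claims follow from \eqref{eq:key}. Integrating it gives
$\int_0^t\|\nabla S\|\,ds\le1+\|\theta(0)\|+Kt+m_t$. Since
$\E[e^{pm_t}|\FF_0]\le e^{p^2t/2}$, this proves \eqref{eq:gradS}.

For \eqref{eq:gauss} let $t>0$ and
$G=(1-e^{-t})^{-1/2}\int_0^te^{s-t}dm_s$. Multiplying \eqref{eq:key} by
$e^s$, integrating, and using \eqref{eq:SF}, we find
\[
 \|\theta(t)\|\le e^{-t}(\|\theta(0)\|+K)+\sqrt{1-e^{-t}}\,(K+|G|).
\]
By the Cauchy--Schwarz inequality in $\mathbb R^2$,
\[
 \|\theta(t)\|^2\le e^{-t}(\|\theta(0)\|+K)^2+2K^2+2G^2.
\]
The integral defining $G$ has quadratic variation at most
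$(1+e^{-t})/2\le1$, so $\E[e^{pG}|\FF_0]\le e^{p^2/2}$ for all real $p$.
Integrating in $p$ against $\pi^{-1/2}e^{-p^2}dp$ yields
$\E[e^{G^2/4}|\FF_0]\le\sqrt2$, and \eqref{eq:gauss} follows.

Finally, for $\nu$ as in the statement and any $n$ and $t$,
\eqref{eq:gauss} gives
\[
 \int n\wedge e^{\|\theta\|^2/8}\,d\nu
 \le\int n\wedge K\exp\big(e^{-t}(\|\theta\|+K)^2/8\big)\,d\nu.
\]
Letting $t\to\infty$ and then $n\to\infty$ proves \eqref{eq:stat}.
\end{proof}

\section{Failure of the Contraction Bound at Small Times}\label{sec:small}

At large Rayleigh numbers buoyancy can increase $\|\theta\|$ for a short
time, and the weight $e^{\eta\|\theta\|^2}$ magnifies this without bound.
To make this precise, fix a smooth $\bv\in V_1$ with $\|v_3\|=1$, and let
$a=\|\nabla\bv\|$.

\begin{Prop}
If $\ra\,\rab>16a^4$, $N<\infty$ and $0<\eta\le1/16$, then
\[
 \sup_{0<t\le1}\ \sup_{x\ne0}\
 \frac{\rho_\eta(\delta_xP_t,\delta_0P_t)}{\rho_\eta(x,0)}=\infty.
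\]
\end{Prop}

\begin{proof}
Let $\theta$ solve \eqref{eq:limit} from $x=rv_3$, where $r\to\infty$.
Let $t=\tau/r$, with a small $\tau>0$ independent of $r$. We work on the
event $\{\sup_{s\le t}|W(s)|\le r^{-1/4}\}$, whose probability tends to
one. With $\bu=M\theta$, the function $\psi=\theta-\sigma W$ satisfies
\[
 \partial_t\psi-\Delta\psi+\bu\cdot\nabla\psi
 =f:=\rab\,u_3+\Delta\sigma W-\bu\cdot\nabla\sigma W.
\]
Since $\bu$ is bounded and $\psi(0)\in V$, parabolic regularity gives
$\psi\in C([0,t];V)\cap L^2(0,t;H^2)$. Moreover $f\in V$, and
$\|\nabla f\|+\|\nabla\bu\|_{L^\infty}\le C(1+\|\nabla\psi\|)$ because
$M$ is bounded from $V$ to $H^3$. Testing with $-\Delta\psi$ yields
$\frac d{ds}\|\nabla\psi\|^2\le C(1+\|\nabla\psi\|)^3$. For small $\tau$
it follows that $\|\nabla\psi\|\le2ar$ on $[0,t]$. Then
$|\frac d{ds}\langle\psi,v_3\rangle|\le Cr^2$, and after decreasing
$\tau$ we also have $\langle\theta,v_3\rangle\ge r/2$ on $[0,t]$.

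By \eqref{eq:Mdef}, $\ra\,\langle\theta,v_3\rangle\le a\|\nabla\bu\|$ and
$\ra\,\langle\theta,u_3\rangle=\|\nabla\bu\|^2$. Hence
$\langle\theta,u_3\rangle\ge\ra\,r^2/(4a^2)$, and on $[0,t]$
\[
 \frac12\frac d{ds}\|\psi\|^2=\langle f,\psi\rangle-\|\nabla\psi\|^2
 \ge\Big(\frac{\ra\,\rab}{4a^2}-4a^2-o(1)\Big)r^2.
\]
Integrating up to $t=\tau/r$, we find $c>0$ such that
$\|\theta(t)\|\ge r+2c$ for all large $r$.

Let $\phi(y)=\int_0^{\|y\|}e^{\eta s^2}ds$, so that $|\phi|_\eta\le1$ by
\eqref{eq:seminorm}. We have shown that
$P_t\phi(x)\ge\frac c2e^{\eta(r+c)^2}$ for large $r$, while
$P_t\phi(0)\le K$ by \eqref{eq:gauss}. Since
$\rho_\eta(x,0)\le re^{\eta r^2}$, the claim follows from
\eqref{eq:dual}.
\end{proof}

\end{document}
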